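\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\numberwithin{equation}{section}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\da}{\mathcal{A}}
\newcommand{\up}{\mathfrak{t}}
\newcommand{\dn}{\mathfrak{d}}
\newcommand{\row}{\mathit{row}}
\newcommand{\col}{\mathit{col}}
\newcommand{\cskew}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}
\title[The quasisymmetric Pieri rule]{A short proof of the Pieri rule for quasisymmetric Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05E10}
\keywords{compositions, composition tableaux, Demazure atoms, Pieri rule, quasisymmetric Schur functions, Schur operators}

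\begin{abstract}
We give a short, self-contained proof of the Pieri rule for quasisymmetric Schur functions, due to Haglund, Luoto, Mason and van Willigenburg. Composition tableaux are generated by operators that lengthen the first row of a given length, while the rule is stated with operators that shorten the last row of a given length. We show that the two families obey Fomin's commutation relation for horizontal strips. The rule for a row follows by comparing coefficients, and the rule for a column by inverting a product. No insertion algorithm and no property of Schur functions is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Quasisymmetric Schur functions $\qs_\alpha$ were introduced by Haglund, Luoto, Mason and van Willigenburg \cite{QS} as sums of Demazure atoms \cite{LS, Mason}. They form a basis of the quasisymmetric functions that refines the Schur basis, and the main theorem of \cite{QS} is a Pieri rule expanding $\qs_{(n)}\qs_\alpha$ and $\qs_{(1^n)}\qs_\alpha$ in this basis. The proof there combines Schensted insertion and the row bumping lemma with Mason's bijection and skyline insertion \cite{Mason}, the compatibility of the two insertions, and a lemma locating the row that an insertion lengthens. The rule has since been absorbed into more general ones, for multiplication by any Schur polynomial. These have been proved by insertion \cite{LR}, by vertex models and a restricted Yang--Baxter equation \cite{Miller}, and, with a Hall--Littlewood parameter, by means of LLT polynomials \cite{DJL}.

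For Schur functions there is a lighter method. Fomin \cite{Fomin} showed, working one column at a time, that the operators adding and removing horizontal strips commute up to the factor $1-xy$, and it is well known that the classical Pieri rule follows, see for example \cite{SA}. The work closest to ours is that of van Willigenburg \cite{vW}, who paired the box removing operators $\dn_i$ of \cite{QS} with two families of operators on compositions. The first, the jeu de taquin operators of Tewari \cite{Tewari}, satisfies Fomin's local relations, but is tied to tableaux through jeu de taquin. The second, the box adding operators $\up_i$ of \cite{BLvW, TewariMN}, generates composition tableaux directly, but satisfies different local relations. For this reason Fomin's commutation relation was not available for the $\up_i$ in \cite{vW}, where the dual graded and dual filtered graph identities for them are obtained by other means.

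Our observation is that Fomin's commutation relation holds for the $\up_i$ all the same. His column by column argument goes through once a projection is placed between the two strips. The proof of the Pieri rule then has three steps.
\begin{enumerate}
\item The operator $U(x)=\cdots(1+x\up_2)(1+x\up_1)$ generates composition tableaux, so that $U(x_1)\cdots U(x_m)\emptyset=\sum_\alpha \qs_\alpha(x_1,\ldots,x_m)\,\alpha$.
\item The operator $D(y)=(1+y\dn_1)(1+y\dn_2)\cdots$ satisfies $(1-xy)D(y)U(x)=U(x)D(y)$.
\item Hence $\sum_\alpha\qs_\alpha\,\alpha$ is an eigenvector of $D(y)$, which is the rule for a row, and therefore of $D(-y)^{-1}$, which is the rule for a column.
\end{enumerate}
The first step is a semistandard form of the correspondence between tableaux and chains in \cite{BLvW}, and the local relations behind the second are in \cite{vW}. Both are short and we prove them here, so that the argument rests on the definitions alone. To our knowledge the second step, and its use to prove the Pieri rule, are new.

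The paper is arranged as follows. Section~\ref{sec:qschur} contains the definitions. Section~\ref{sec:ops} introduces the operators and carries out the first step in Proposition~\ref{prop:generate}. In Section~\ref{sec:pieri} we state the Pieri rule as Theorem~\ref{the:pieri}, establish the commutation relation in Proposition~\ref{prop:commute}, and deduce the rule. In Section~\ref{sec:conc} we point out two other known rules that the argument recovers.

\section{Quasisymmetric Schur functions}\label{sec:qschur}

\subsection{Compositions and diagrams}\label{sub:comp}
A \emph{weak composition} is a finite list of nonnegative integers, its \emph{parts}, and a \emph{composition} is one with no zero part. We write $|\alpha|$ for the sum of the parts of $\alpha$ and $\emptyset$ for the empty composition. Deleting the zeros of a weak composition $\gamma$ gives a composition $\alpha(\gamma)$, and sorting a composition $\alpha$ into weakly decreasing order gives a partition $\lambda(\alpha)$. We draw $\alpha$ with $\alpha_i$ left justified cells in row $i$, counting rows from the top.

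For partitions $\mu\subseteq\lambda$, the skew diagram $\lambda/\mu$ is a \emph{horizontal strip} if it has at most one cell in each column, and a \emph{vertical strip} if it has at most one cell in each row. We write $S(\delta)$ for the set of column indices of the cells of a horizontal strip $\delta$, and $M(\epsilon)$ for the multiset of column indices of the cells of a vertical strip $\epsilon$.

\subsection{Composition tableaux}\label{sub:comt}
A \emph{filling} $T$ places a positive integer $T(i,k)$ in the cell in row $i$ and column $k$ of a diagram. We put $T(i,k)=0$ past the end of a row, and let $x^T$ be the product of the variables $x_{T(i,k)}$ over all cells.

\begin{definition}\label{def:comt}
A filling $T$ of a composition $\alpha$ is a \emph{composition tableau (ComT)} if
\begin{enumerate}
\item each row is weakly decreasing,
\item the first column is strictly increasing downwards,
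\item there is no \emph{forbidden triple}, that is, no $i<j$ and $k\geq2$ with
$$T(j,k)\neq0\quad\text{and}\quad T(i,k)\leq T(j,k)\leq T(i,k-1).$$
\end{enumerate}
The \emph{quasisymmetric Schur function} $\qs_\alpha$ is the sum of $x^T$ over the ComTs $T$ of shape $\alpha$.
\end{definition}

The entries in a column of a ComT are distinct, since two equal entries in a column $k\geq 2$ would give a forbidden triple. Also, $\qs_{(n)}$ and $\qs_{(1^n)}$ are visibly the complete and elementary symmetric functions, so that
\begin{equation}\label{eq:he}
\sum_{n\geq0}\qs_{(n)}y^n=\prod_r\frac1{1-x_ry},\qquad \sum_{n\geq0}\qs_{(1^n)}y^n=\prod_r(1+x_ry).
\end{equation}

\subsection{Demazure atoms}\label{sub:atoms}
In \cite{QS} the function $\qs_\alpha$ is introduced as $\sum_{\alpha(\gamma)=\alpha}\da_\gamma$, and shown to agree with Definition~\ref{def:comt}. For completeness we check this agreement as well. A reader who starts from composition tableaux can go on to Section~\ref{sec:ops}.

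The \emph{Demazure atom} $\da_\gamma$ is the sum of $x^F$ over the \emph{semistandard augmented fillings (SSAFs)} of the weak composition $\gamma$. These are the fillings $F$ whose rows weakly decrease after a \emph{basement} $F(i,0)=i$ is adjoined, and which satisfy the following for all rows $i<j$, where $a_k=F(i,k)$ and $b_k=F(j,k)$.
\begin{itemize}
\item[(N)] For $1\leq k\leq\gamma_j$ we have $b_k\neq a_k$ and $b_k\neq a_{k-1}$.
\item[(A)] If $\gamma_i\geq\gamma_j$, no $1\leq k\leq\gamma_j$ has $a_k\leq b_k\leq a_{k-1}$.
\item[(B)] If $\gamma_i<\gamma_j$, no $1\leq k\leq\gamma_i+1$ has $b_k\leq a_{k-1}\leq b_{k-1}$.
\end{itemize}
These are the non-attacking, type $A$ and type $B$ conditions of \cite[Section 4]{QS}, written as inequalities as in \cite[Section 2]{LR}. The basement does not contribute to $x^F$.

\begin{lemma}\label{lem:atoms}
Deleting the basement and the empty rows is a bijection from the SSAFs of shape $\gamma$ to the ComTs of shape $\alpha(\gamma)$ whose first column has entries $\{j \mid \gamma_j>0\}$. Consequently $\qs_\alpha=\sum_{\alpha(\gamma)=\alpha}\da_\gamma$.
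\end{lemma}

\begin{proof}
For weakly decreasing rows, we claim that (N), (A), (B) together amount to
\begin{itemize}
\item[(C)] No $1\leq k\leq\gamma_j$ has $a_k\leq b_k\leq a_{k-1}$.
\end{itemize}
Clearly (C) implies (N), and (C) is (A) if $\gamma_i\geq\gamma_j$. If $\gamma_i<\gamma_j$, then both (B) and (C) follow from the inequalities $b_k>a_{k-1}$ for $1\leq k\leq\gamma_i+1$, and each implies them. Under (B), $b_{k-1}>a_{k-1}$ forces $b_k>a_{k-1}\geq a_k$, and we induct upwards from $b_0>a_0$. Under (C), $b_k>a_k$ forces $b_{k-1}\geq b_k>a_{k-1}$, and we induct downwards from $b_{\gamma_i+1}>0=a_{\gamma_i+1}$.

For $k=1$, condition (C) says that each nonempty row $j$ has $F(j,1)=j$, because a value $F(j,1)=i<j$ violates it for rows $i$ and $j$. For $k\geq2$, it says that the nonempty rows contain no forbidden triple.
\end{proof}

\section{Operators on compositions}\label{sec:ops}

\subsection{Adding and removing cells}\label{sub:cells}
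On the free $\mathbb{Z}$-module with the compositions as basis, define linear operators for $i\geq1$ as follows.
\begin{itemize}
\item $\up_i$ raises the first part equal to $i-1$ to $i$.
\item $\dn_i$ lowers the last part equal to $i$ to $i-1$.
\item $\pi_i$ fixes a composition with no part equal to $i$, and sends all others to $0$.
\end{itemize}
The operators $\up_i$ and $\dn_i$ give $0$ when the required part is missing. We regard every composition as having one invisible part $0$ at its front, and discard any other zero. Thus $\up_1$ creates a new top row, $\dn_1$ deletes a row, and $\pi_0=0$.

\begin{example}
For $\alpha=(2,1,3,2)$ we have
$$\up_1\alpha=(1,2,1,3,2),\quad \up_3\alpha=(3,1,3,2),\quad \dn_1\alpha=(2,3,2),\quad \dn_2\alpha=(2,1,3,1).$$
\end{example}

The first two relations below are those of \cite[Section 2.3]{vW}, with the second recast in terms of the $\pi_i$.

\begin{lemma}\label{lem:local}
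For all $i,j\geq1$,
\begin{enumerate}
\item $\dn_j\up_i=\up_i\dn_j$ if $i\neq j$,
\item $\dn_i\up_i-\pi_i=\up_i\dn_i-\pi_{i-1}$,
\item $\dn_i\pi_i=\pi_i\up_i=0$ and $\up_i\pi_{i-1}=\pi_{i-1}\dn_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\up_i$ does not create a part $j$, and $\dn_j$ does not create a part $i-1$. So both products vanish on $\alpha$ unless its first $i-1$ and its last $j$ exist and are different parts, in which case both raise the former and lower the latter.

(2) If $\alpha$ has no part $i$, then $\up_i\dn_i\alpha=0$ and $\dn_i\up_i\alpha=\alpha-\pi_{i-1}\alpha$, so both sides give $-\pi_{i-1}\alpha$. In the same way, if $\alpha$ has no part $i-1$ then both sides give $-\pi_i\alpha$. If $\alpha$ has both parts, the projections vanish on it. When the first $i-1$ precedes the last $i$, both products raise the former and lower the latter. Otherwise every $i$ precedes every $i-1$, and both products fix $\alpha$.

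(3) The operator $\dn_i$ needs a part $i$ and leaves a part $i-1$, while $\up_i$ does the reverse.
\end{proof}

\subsection{Strips and tableaux}\label{sub:strips}
For commuting variables $x,y$, define the formal power series
$$U(x)=\cdots(1+x\up_3)(1+x\up_2)(1+x\up_1),\qquad D(y)=(1+y\dn_1)(1+y\dn_2)(1+y\dn_3)\cdots.$$
Each coefficient sends a composition to a finite sum of compositions, since $\up_i\alpha=\dn_i\alpha=0$ for $i>|\alpha|+1$.

\begin{proposition}\label{prop:generate}
For every $m\geq1$,
$$U(x_1)U(x_2)\cdots U(x_m)\,\emptyset=\sum_\alpha\qs_\alpha(x_1,\ldots,x_m)\,\alpha.$$
\end{proposition}

\begin{proof}
The left side is the sum of $x_{r_1}\cdots x_{r_n}\,\up_{c_n}\cdots\up_{c_1}\emptyset$ over all sequences $(r_1,c_1),\ldots,(r_n,c_n)$ such that $m\geq r_1\geq\cdots\geq r_n\geq1$, and $c_s<c_{s+1}$ whenever $r_s=r_{s+1}$. A nonzero term builds a filling, by writing $r_s$ in the cell added by $\up_{c_s}$. The filling determines the sequence, as $c_s$ is the column of that cell. It remains to see that the fillings so built are exactly the ComTs with entries at most $m$.

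In a nonempty ComT the least entry has a unique rightmost occurrence, and this ends its row. So, by induction on the number of cells, it is enough to prove the following.

\emph{Let $T'$ be a filling whose entries are at least $r$, and exceed $r$ in all columns $k\geq c$. Form $T$ by adding a cell with entry $r$ in column $c$, at the end of a row of length $c-1$, or as a new row if $c=1$. Then $T$ is a ComT if and only if $T'$ is a ComT and the new cell is the one added by $\up_c$.}

The new entry does not affect whether the rows weakly decrease. If $c=1$, it respects the order of the first column exactly when its row is on top. For the triples, think of the new entry as a $0$ that has been changed to $r$. If it lies in the upper row of a triple, then the entry in the lower row is in column $c$ or $c+1$. That entry is $0$ or exceeds $r$, so the change has no effect on whether the triple is forbidden. If the new entry lies in the lower row, then $c\geq2$, and it forms a forbidden triple with a higher row $i$ exactly when $T(i,c)\leq r\leq T(i,c-1)$. This says that row $i$ has length $c-1$. So no forbidden triple is created exactly when the lengthened row was the first of length $c-1$.
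\end{proof}

\begin{example}
The term $(x_1\up_2)(x_2\up_3)(x_2\up_1)(x_3\up_2)(x_3\up_1)\emptyset=x_1x_2^2x_3^2\,(2,3)$ builds a ComT in the steps
$$\begin{matrix}3\end{matrix}\quad\to\quad
\begin{matrix}3&3\end{matrix}\quad\to\quad
\begin{matrix}2&\\3&3\end{matrix}\quad\to\quad
\begin{matrix}2&&\\3&3&2\end{matrix}\quad\to\quad
\begin{matrix}2&1&\\3&3&2\end{matrix}\ .$$
\end{example}

\section{The Pieri rule}\label{sec:pieri}
For a set $S=\{c_1<\cdots<c_n\}$ and a multiset $M=\{c_1\leq\cdots\leq c_n\}$ of positive integers, let
$$\row_S=\dn_{c_1}\dn_{c_2}\cdots\dn_{c_n},\qquad \col_M=\dn_{c_n}\cdots\dn_{c_2}\dn_{c_1}.$$

\begin{theorem}[{Pieri rule \cite[Theorem 6.3]{QS}}]\label{the:pieri}
For every composition $\alpha$ and every $n\geq1$,
$$\qs_{(n)}\qs_\alpha=\sum_\beta\qs_\beta,$$
summed over the compositions $\beta$ for which $\delta=\lambda(\beta)/\lambda(\alpha)$ is a horizontal strip of $n$ cells and $\row_{S(\delta)}(\beta)=\alpha$. Likewise
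$$\qs_{(1^n)}\qs_\alpha=\sum_\beta\qs_\beta,$$
summed over the compositions $\beta$ for which $\epsilon=\lambda(\beta)/\lambda(\alpha)$ is a vertical strip of $n$ cells and $\col_{M(\epsilon)}(\beta)=\alpha$.
\end{theorem}

\begin{remark}
In \cite{QS} the operator $\dn_i$ is called $rem_i$, and an impossible removal returns $\emptyset$ in place of $0$. This could matter only for $\alpha=\emptyset$, and then both conventions give just the term $\beta=(n)$ or $\beta=(1^n)$, respectively.
\end{remark}

\begin{example}
The composition $(1,2)$ is obtained as $\dn_3\dn_4(1,4)$, $\dn_1\dn_3(1,1,3)$, $\dn_1\dn_3(1,3,1)$ and $\dn_1\dn_2(1,2,2)$, and from no other $\row_S(\beta)$ with $|S|=2$. Hence
$$\qs_{(2)}\qs_{(1,2)}=\qs_{(1,4)}+\qs_{(1,1,3)}+\qs_{(1,3,1)}+\qs_{(1,2,2)}.$$
\end{example}

\subsection{Proof of the Pieri rule}\label{sub:proof}
The proof rests on the following relation. For operators on partitions it is due to Fomin \cite[Theorem 1.2]{Fomin}, on whose argument the induction below is modelled.

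\begin{proposition}\label{prop:commute}
$(1-xy)\,D(y)U(x)=U(x)D(y)$.
\end{proposition}

\begin{proof}
For each $i\geq1$ we have
\begin{equation}\label{eq:key}
(1+y\dn_i)(1-xy\pi_i)(1+x\up_i)=(1+x\up_i)(1-xy\pi_{i-1})(1+y\dn_i).
\end{equation}
Indeed, by Lemma~\ref{lem:local}(3) the two sides expand to
$$1+x\up_i+y\dn_i+xy(\dn_i\up_i-\pi_i)\quad\text{and}\quad 1+x\up_i+y\dn_i+xy(\up_i\dn_i-\pi_{i-1}),$$
and these agree by Lemma~\ref{lem:local}(2).

Let $U_N=(1+x\up_N)\cdots(1+x\up_1)$ and $D_N=(1+y\dn_1)\cdots(1+y\dn_N)$. We claim that
\begin{equation}\label{eq:finite}
D_N(1-xy\pi_N)U_N=U_ND_N.
\end{equation}
This holds for $N=0$ as $\pi_0=0$. For $N\geq1$, applying \eqref{eq:key}, Lemma~\ref{lem:local}(1) and induction in turn gives
\begin{align*}
D_N(1-xy\pi_N)U_N&=D_{N-1}\,(1+x\up_N)(1-xy\pi_{N-1})(1+y\dn_N)\,U_{N-1}\\
&=(1+x\up_N)\,D_{N-1}(1-xy\pi_{N-1})U_{N-1}\,(1+y\dn_N)\\
&=(1+x\up_N)\,U_{N-1}D_{N-1}\,(1+y\dn_N)=U_ND_N.
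\end{align*}
Now apply \eqref{eq:finite} to a composition $\alpha$ and take the coefficient of $x^a$, with $N>|\alpha|+a$. Every composition that occurs has size less than $N$. So $\pi_N$ acts as the identity, and $U_N$, $D_N$ act as $U(x)$, $D(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:pieri}]
It suffices to work in variables $x_1,\ldots,x_m$ for arbitrary $m$. Let $\Phi=\sum_\beta\qs_\beta\,\beta$, so that $\Phi=U(x_1)\cdots U(x_m)\emptyset$ by Proposition~\ref{prop:generate}. Move $D(y)$ past each factor by Proposition~\ref{prop:commute} and use $D(y)\emptyset=\emptyset$. This gives the first of the identities
\begin{equation}\label{eq:eigen}
D(y)\Phi=\prod_{r=1}^m\frac1{1-x_ry}\;\Phi,\qquad D(-y)^{-1}\Phi=\prod_{r=1}^m(1+x_ry)\;\Phi,
\end{equation}
and the second follows from the first by changing the sign of $y$ and inverting. Summing over all finite sets $S$ and multisets $M$, we have
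$$D(y)=\sum_Sy^{|S|}\row_S,\qquad D(-y)^{-1}=\cdots(1-y\dn_2)^{-1}(1-y\dn_1)^{-1}=\sum_My^{|M|}\col_M.$$
By \eqref{eq:he}, the coefficients of $y^n\alpha$ in \eqref{eq:eigen} therefore read
$$\qs_{(n)}\qs_\alpha=\sum_{\substack{S,\,\beta\,:\,|S|=n\\ \row_S(\beta)=\alpha}}\qs_\beta,\qquad
\qs_{(1^n)}\qs_\alpha=\sum_{\substack{M,\,\beta\,:\,|M|=n\\ \col_M(\beta)=\alpha}}\qs_\beta.$$

These are the sums in the theorem. For if $\dn_c\beta\neq0$, then $\lambda(\dn_c\beta)$ is $\lambda(\beta)$ with the bottom cell of column $c$ removed. So $\row_S(\beta)=\alpha$ forces $\delta=\lambda(\beta)/\lambda(\alpha)$ to be a horizontal strip with $S(\delta)=S$. Under $\col_M$ cells leave $\lambda(\beta)$ in weakly increasing order of column, so no row is shortened twice. Hence $\col_M(\beta)=\alpha$ forces $\epsilon=\lambda(\beta)/\lambda(\alpha)$ to be a vertical strip with $M(\epsilon)=M$.
\end{proof}

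\section{Further avenues}\label{sec:conc}
We close with two by-products of the proof and a question.

\subsection{The Pieri rule for Demazure atoms}\label{sub:atompieri}
Give each part of a composition a label in $\{1,\ldots,m\}$, which it keeps when raised or lowered, and let the operator $\up_1$ in $U(x_r)$ give the label $r$ to the part it creates. The proofs of Lemma~\ref{lem:local} and Proposition~\ref{prop:commute} are unchanged. In Proposition~\ref{prop:generate} the labels record the first column of the tableau. A composition with increasing labels is the same thing as a weak composition with $m$ parts, the labels being the positions of the nonzero parts. So Lemma~\ref{lem:atoms} gives $U(x_1)\cdots U(x_m)\emptyset=\sum_\gamma\da_\gamma\,\gamma$, and \eqref{eq:eigen} holds for this vector too. Thus, in $m$ variables,
$$\qs_{(n)}\da_\gamma=\sum_{\substack{S,\,\eta\,:\,|S|=n\\ \row_S(\eta)=\gamma}}\da_\eta,\qquad
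\qs_{(1^n)}\da_\gamma=\sum_{\substack{M,\,\eta\,:\,|M|=n\\ \col_M(\eta)=\gamma}}\da_\eta,$$
where $\gamma,\eta$ are weak compositions with $m$ parts and zeros now stay in place. These are the Pieri rules for atoms mentioned in \cite[Section 2]{LR}.

\subsection{Skew Pieri rules}\label{sub:skew}
Let $W=U(x_1)\cdots U(x_m)$. The coefficient of $\alpha$ in $W\beta$ is the skew quasisymmetric Schur function $\qs_{\alpha\cskew\beta}(x_1,\ldots,x_m)$ of \cite{BLvW}, since collecting terms with the same word in the $\up_c$ gives its expansion into fundamental quasisymmetric functions. Proposition~\ref{prop:commute} yields
$$\prod_{r=1}^m\frac1{1-x_ry}\;W=D(y)\,W\,D(y)^{-1},\qquad \prod_{r=1}^m(1+x_ry)\;W=D(-y)^{-1}\,W\,D(-y).$$
Applying these to $\beta$ and taking the coefficient of $y^n\alpha$ gives the two skew Pieri rules of Tewari and van Willigenburg \cite{TvW}, which they derived from Theorem~\ref{the:pieri} by Hopf algebra methods.

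\subsection{The Hall--Littlewood parameter}\label{sub:HL}
Du, Jin and Lin \cite{DJL} expand the product of a Hall--Littlewood polynomial with one of the quasisymmetric Hall--Littlewood polynomials of \cite{QS}. We do not know whether the Pieri case of their rule comes from a deformation of \eqref{eq:key}.

\end{document}
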